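# A short proof of the adjunction between Galois polarities and Δ₁-completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot proved that a Galois polarity has a unique intermediate structure, and that completing this structure gives a left adjoint from Galois polarities to Δ₁-completions. We give a short, self-contained proof. Once a polarity is placed inside a complete lattice, four substitutions into one inequality show that its morphisms are restrictions of complete homomorphisms. The adjunction is then restriction of maps.

## 1. Previous work and what is new

Gehrke, Jansana and Palmigiano [GJP] classified the Δ₁-completions of a fixed poset by polarities. Egrot [E, Theorem 7.29] extended this to an adjunction $\Gamma\dashv\Delta$, building on his uniqueness theorem [E, Theorem 4.12]. His proof is the only one I know in print. It has four stages:

1. A hierarchy of preorders is constructed by case analysis [E, §3].
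2. Polarity morphisms are translated to and from "Galois-stable" maps [E, 7.13–7.19].
3. Erné's theorem [Er1] is quoted to extend cut-stable maps to MacNeille completions.
4. A unit is constructed, and its naturality and universal property are checked [E, 7.24, 7.25, 7.29].

The closest general result is Erné's reflection of formal contexts onto complete lattices [Er2]. Polarity morphisms are "conceptual pairs" in his sense, by [E, Lemma 7.9] and [Er2, Lemma 3.6]. His theory could therefore replace stages 2 and 3. That moves the work into his analysis of continuous maps of closure spaces and concept-preserving pairs, and the results about objects must still be proved.

**What is new** here is the proof, in particular the use of implication $(*)$ in Lemma 3. The argument consists of three elementary lemmas. It needs no preorder hierarchy, no auxiliary class of maps and no diagram chase, and it quotes no result of [E], [GJP], [Er1] or [Er2]. The only outside fact used is the uniqueness of the MacNeille completion, which the definition of $\Gamma$ already presupposes. The proof also shows that three clauses in Egrot's definition of a morphism are redundant. An independent appendix gives a single short argument for his four preorder existence theorems.

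Several ingredients are borrowed. The lattice in Lemma 1 is Birkhoff's lattice of a polarity [B], used for Δ₁-completions in [GJP]. Viewing a polarity as a lattice with two dense subsets comes from formal concept analysis [GW, Er2]. Lower and upper extensions of maps are standard [GH, TV], and $(*)$ has the shape of Sikorski's extension criterion for Boolean algebras. The converse half of Lemma 3 is essentially Egrot's argument that $\Delta$ is well defined.

## 2. Definitions and statements

The definitions are those of [E]. Empty meets and joins are allowed. We write $A_{\le u}=\{a\in A:a\le u\}$, and similarly $A_{\ge u}$. A subset $A$ of a poset is *join-dense* if $u=\bigvee A_{\le u}$ for every $u$, and *meet-dense* if $u=\bigwedge A_{\ge u}$ for every $u$. "Dually" means reversing all orders and exchanging $X$ and $Y$.

### Galois polarities

An *extension polarity* $G$ consists of posets $P,X,Y$, order embeddings of $P$ into $X$ and $Y$, and a relation $R\subseteq X\times Y$. We write $p$ for both images of $p\in P$, or $p_X,p_Y$ when they must be distinguished. Consider these conditions, where $p\in P$ and $S,T\subseteq P$.

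- **(C1)** If $x_1\le_X x_2$ and $x_2Ry$, then $x_1Ry$.
- **(C2)** If $xRy_1$ and $y_1\le_Y y_2$, then $xRy_2$.
- **(C3)** $pRp$.
- **(C4)** If $xRp$ and $pRy$, then $xRy$.
- **(C5)** If $x_1Rp$ and $p\le_X x_2$, then $x_1\le_X x_2$.
- **(C6)** If $y_1\le_Y p$ and $pRy_2$, then $y_1\le_Y y_2$.
- **(C7)** If $x=\bigwedge_X S$, $xRy_2$, and $y_1\le_Y p$ for all $p\in S$, then $y_1\le_Y y_2$.
- **(C8)** If $y=\bigvee_Y T$, $x_1Ry$, and $p\le_X x_2$ for all $p\in T$, then $x_1\le_X x_2$.

We call $G$ a *Galois polarity* if (C1)–(C8) hold and $P$ is meet-dense in $X$ and join-dense in $Y$. It is *complete* if $X$ and $Y$ are complete lattices.

For $0\le n\le3$, an *$n$-preorder* is a preorder $\preceq$ on the disjoint union $X\sqcup Y$ satisfying conditions (O0) to (O$n$):

- **(O0)** It contains $\le_X$ and $\le_Y$, and equals $R$ on $X\times Y$.
- **(O1)** $p_X\preceq p_Y\preceq p_X$ for all $p\in P$.
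- **(O2)** It equals $\le_X$ on $X$ and $\le_Y$ on $Y$.
- **(O3)** Existing meets $\bigwedge_X S$ and joins $\bigvee_Y T$ of subsets of $P$ remain meets and joins in the quotient poset.

Put ${\preceq_g}={\le_X}\cup{\le_Y}\cup R\cup Z$, where $yZx$ means that one of the following holds:

- for some $S\subseteq P$, the meet $\bigwedge_X S$ exists and is $\le_X x$, and $y\le_Y p$ for all $p\in S$;
- for some $T\subseteq P$, the join $\bigvee_Y T$ exists and is $\ge_Y y$, and $p\le_X x$ for all $p\in T$.

**Theorem A** (Egrot). *A Galois polarity has exactly one 3-preorder, namely $\preceq_g$. In the quotient poset $X\uplus Y$, the subset $X$ is join-dense and $Y$ is meet-dense. The embedding of $X$ preserves all existing meets, and that of $Y$ preserves all existing joins.*

### The two categories

A *polarity morphism* $G\to G'$ between Galois polarities is a triple of monotone maps $\alpha:X\to X'$, $f:P\to P'$, $\beta:Y\to Y'$ such that:

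- **(M1)** $\alpha$ and $\beta$ extend $f$.
- **(M2)** If $y\le x$ in $X\uplus Y$, then $\beta(y)\le\alpha(x)$ in $X'\uplus Y'$.
- **(M3)** For each $(x',y')\in(X'\times Y')\setminus R'$ there are $x\in X$ and $y\in Y$ such that, for all $a\in X$ and $b\in Y$:
  - (i) $x'\le\alpha(a)$ implies $x\le a$;
  - (ii) $\beta(b)\le y'$ implies $b\le y$;
  - (iii) $\alpha(a)R'y'$ implies $aRy$;
  - (iv) $x'R'\beta(b)$ implies $xRb$;
  - (v) $(x,y)\notin R$.

It is an *embedding* if its components are order embeddings and $\alpha(x)R'\beta(y)$ implies $xRy$. Write $\mathrm{Pol}$ for Galois polarities with these morphisms, composed componentwise.

For a subposet $P$ of a complete lattice $L$, let $K(L)$ be the set of meets of subsets of $P$, and $O(L)$ the set of joins of subsets of $P$. The inclusion $P\subseteq L$ is a *Δ₁-completion* if $K(L)$ is join-dense and $O(L)$ is meet-dense. These form a category $\mathrm{Del}$. A morphism from $P\subseteq L$ to $Q\subseteq D$ is a complete lattice homomorphism $L\to D$ mapping $P$ into $Q$. (In [E] its restriction to $P$ is recorded as a separate component.)

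The two constructions are as follows.

- $\Gamma G$ is the embedding of $P$ into the MacNeille completion of $X\uplus Y$. This is the complete lattice, unique up to isomorphism, in which $X\uplus Y$ is both join-dense and meet-dense. On morphisms, $\Gamma(\alpha,f,\beta)$ is the complete homomorphism extending $\alpha$ and $\beta$.
- $\Delta(Q\subseteq D)$ is the polarity over $Q$ with $X=K(D)$, $Y=O(D)$ and $R={\le}$. On morphisms, $\Delta$ acts by restriction.

**Theorem B** (Egrot; the main theorem). *$\mathrm{Pol}$ is a category, $\Gamma:\mathrm{Pol}\to\mathrm{Del}$ and $\Delta:\mathrm{Del}\to\mathrm{Pol}$ are well-defined functors, and $\Gamma\dashv\Delta$. The counit is an isomorphism. The unit at $G$ is an embedding, and is an isomorphism exactly when $G$ is complete. Both are the identity on base posets.*

Consequently $\mathrm{Del}$ is equivalent to the category of complete Galois polarities, and their isomorphism classes also correspond over each fixed $P$.

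## 3. Objects

A *model* is a complete lattice $L$ with subsets $P,X,Y$ such that

$$P\subseteq X\subseteq K(L),\qquad P\subseteq Y\subseteq O(L),$$

where $X$ is join-dense and $Y$ is meet-dense. Its *polarity* consists of $P,X,Y$, with $xRy$ meaning $x\le y$. Density gives:

**(D)** If $u\not\le v$ in $L$, there are $x\in X_{\le u}$ and $y\in Y_{\ge v}$ with $x\not\le y$.

**Lemma 1.** *Every Galois polarity is, after renaming its elements, the polarity of a model.*

*Proof.* Conditions (C1)–(C3), (C5) and (C6) give

$$xRp\iff x\le_X p,\qquad pRy\iff p\le_Y y. \tag{1}$$

For $x\in X$ and $y\in Y$ put

$$\hat x=\{a\in X:a\le_X x\},\qquad \hat y=\{a\in X:aRy\}.$$

By (1), the two meanings of $\hat p$ agree. Let $L$ be the complete lattice of all intersections of sets $\hat y$, ordered by inclusion, the empty intersection being $X$. The sets $\hat y$ are meet-dense by construction.

Since $P$ is meet-dense in $X$, we have $\hat x=\bigcap\{\hat p:x\le_X p\}$. So $x\mapsto\hat x$ is an order embedding into $L$, and its values are meets of sets $\hat p$.

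By (C1), each $u\in L$ is a down-set of $X$, so $\hat x\subseteq u$ if and only if $x\in u$. Hence the sets $\hat x$ are join-dense, and $\hat x\subseteq\hat y$ if and only if $xRy$.

Finally, fix $y\in Y$ and let $w=\bigvee\{\hat p:p\le_Y y\}$. For every $z\in Y$,

$$y\le_Y z\ \Longrightarrow\ \hat y\subseteq\hat z\ \Longrightarrow\ w\subseteq\hat z\ \Longrightarrow\ y\le_Y z.$$

The first implication is (C2). It gives $w\subseteq\hat y$, and hence the second. For the third, each $p\le_Y y$ satisfies $pRz$, so $p\le_Y z$ by (1), and $y$ is the join of these $p$.

Thus $y\mapsto\hat y$ is an order embedding. Moreover $\hat y$ and $w$ have the same upper bounds in a meet-dense set, so $\hat y=w$ is a join of sets $\hat p$. ∎

**Lemma 2.** *The polarity of a model $L$ is Galois and satisfies Theorem A. Its poset $X\uplus Y$ is the subposet $X\cup Y$ of $L$.*

*Proof.* If $x=\bigwedge_X A$, then $x$ and $\bigwedge_L A$ have the same lower bounds in the join-dense set $X$, so they are equal. With the dual statement, this gives:

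$$\text{meets in $X$ are meets in $L$, and joins in $Y$ are joins in $L$.} \tag{2}$$

The set $P$ is meet-dense in $X\subseteq K(L)$ and join-dense in $Y\subseteq O(L)$. Conditions (C1)–(C6) are instances of reflexivity and transitivity in $L$. By (2), the hypotheses of (C7) give $y_1\le\bigwedge_L S=x\le y_2$, and (C8) is dual. So the polarity is Galois.

The order of $L$ induces a preorder on $X\sqcup Y$ with quotient $X\cup Y$. By (2) it is a 3-preorder, and the density and preservation claims of Theorem A hold for it. It equals $\preceq_g$: by (2), $yZx$ implies $y\le x$, and for the converse take $S=P_{\ge x}$.

Any 3-preorder $\preceq$ is prescribed by (O0) and (O2) except on $Y\times X$. In its quotient, $y=\bigvee P_{\le y}$ and $x=\bigwedge P_{\ge x}$ by (O3). So $y\preceq x$ if and only if $p\le q$ for all $p\in P_{\le y}$ and $q\in P_{\ge x}$. This condition does not depend on $\preceq$, which proves uniqueness. ∎

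Lemmas 1 and 2 prove Theorem A.

## 4. Morphisms

**Lemma 3.** *Let $L,L'$ be models with polarities $G,G'$. Restriction is a bijection from the complete homomorphisms $L\to L'$ that map $X,P,Y$ into $X',P',Y'$, respectively, to the polarity morphisms $G\to G'$.*

*Proof.* Let $(\alpha,f,\beta)$ be a polarity morphism. Define monotone maps $g,\bar g:L\to L'$ by

$$g(u)=\bigvee\alpha[X_{\le u}],\qquad \bar g(u)=\bigwedge\beta[Y_{\ge u}].$$

Then $g$ extends $\alpha$ and $\bar g$ extends $\beta$, so both extend $f$. We claim that for all $U,V\subseteq L$,

$$\bigwedge U\le\bigvee V\quad\Longrightarrow\quad\bigwedge\bar g[U]\le\bigvee g[V]. \tag{$*$}$$

Suppose the conclusion fails. By (D), choose $x'\in X'$ and $y'\in Y'$ with

$$x'\le\bigwedge\bar g[U],\qquad \bigvee g[V]\le y',\qquad x'\not\le y'.$$

Take $x,y$ as in (M3). For $u\in U$ and $b\in Y_{\ge u}$ we have $x'\le\bar g(u)\le\beta(b)$, so $x\le b$ by (iv). Since $Y$ is meet-dense, $x\le\bigwedge U$. Dually, (iii) gives $\bigvee V\le y$. By (v), $\bigwedge U\not\le\bigvee V$. This proves $(*)$.

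Now make four substitutions in $(*)$.

1. For $a\in X$ and $b\in Y$ with $a\le b$, take $U=P_{\ge a}$ and $V=P_{\le b}$. Then $\bigwedge U=a\le b=\bigvee V$, so
$$\alpha(a)\le\bigwedge f[U]\le\bigvee f[V]\le\beta(b).$$
Applying this to all $a\le u\le b$ gives $g(u)\le\bar g(u)$.
2. Taking $U=V=\{u\}$ gives $\bar g(u)\le g(u)$. Hence $g=\bar g$.
3. Taking $U=\{\bigvee V\}$ gives $g(\bigvee V)\le\bigvee g[V]$.
4. Taking $V=\{\bigwedge U\}$ gives $\bigwedge g[U]\le g(\bigwedge U)$.

Monotonicity gives the reverse inequalities in 3 and 4. So $g$ is a complete homomorphism extending $\alpha$, $f$ and $\beta$. It is the only one, since $X$ is join-dense.

Conversely, let $g$ be a complete homomorphism as in the statement. Its restrictions are monotone and satisfy (M1). They satisfy (M2) because $X\uplus Y$ and $X'\uplus Y'$ are subposets of $L$ and $L'$. For (M3), given $x'\not\le y'$, put

$$s=\bigwedge\{u\in L:x'\le g(u)\},\qquad t=\bigvee\{u\in L:g(u)\le y'\}.$$

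Then $x'\le g(s)$ and $g(t)\le y'$, so $s\not\le t$. By (D), choose $x\in X_{\le s}$ and $y\in Y_{\ge t}$ with $x\not\le y$, which is (v). For every $u\in L$, the inequality $x'\le g(u)$ implies $x\le u$, and $g(u)\le y'$ implies $u\le y$. These include (i)–(iv). ∎

## 5. Proof of Theorem B

**The functor $\Gamma$.** Given $G$, take a model $L$ by Lemma 1. By Lemma 2, $X\uplus Y=X\cup Y$ is join-dense and meet-dense in $L$, so $\Gamma G$ is $P\subseteq L$. This is a Δ₁-completion because $X\subseteq K(L)$ and $Y\subseteq O(L)$.

By Lemma 3, $\Gamma$ is well defined on morphisms. The homomorphisms in that lemma include identities and are closed under composition, and restriction respects both. So $\mathrm{Pol}$ is a category and $\Gamma$ is a functor.

**The functor $\Delta$ and the adjunction.** Let $d$ be a Δ₁-completion $Q\subseteq D$. Then $D$, with $Q,K(D),O(D)$, is a model. Its polarity $\Delta d$ is Galois by Lemma 2.

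Let $L$ be any model, with polarity $G$. A complete homomorphism $L\to D$ that maps $P$ into $Q$ automatically maps $X\subseteq K(L)$ into $K(D)$ and $Y\subseteq O(L)$ into $O(D)$. So Lemma 3 says that restriction is a bijection

$$\mathrm{Del}(P\subseteq L,\ d)\ \cong\ \mathrm{Pol}(G,\Delta d). \tag{3}$$

When $G=\Delta d_0$ and $L$ is the lattice of $d_0$, this shows that $\Delta$ is well defined on morphisms. As it acts by restriction, it is a functor.

For general $G$, (3) reads $\mathrm{Del}(\Gamma G,d)\cong\mathrm{Pol}(G,\Delta d)$. This bijection is natural: if $m$ restricts to $r$, then any composite $k\circ m\circ\Gamma h$ restricts to $\Delta k\circ r\circ h$. Hence $\Gamma\dashv\Delta$.

**Counit and unit.** Both $\Gamma\Delta d$ and $d$ are models of $\Delta d$, and the counit is the homomorphism between them extending the identity of $\Delta d$. Lemma 3, applied in the opposite direction, supplies its inverse.

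The unit at $G$ is the restriction of $\mathrm{id}_L$. It consists of $\mathrm{id}_P$ and the inclusions $X\subseteq K(L)$ and $Y\subseteq O(L)$. So it is an embedding, and it is an isomorphism exactly when $X=K(L)$ and $Y=O(L)$.

The set $K(L)$ is closed under meets, so it is a complete lattice. Conversely, if $X$ is a complete lattice, then by (2) it is closed under meets in $L$, so $X=K(L)$. The argument for $Y$ is dual. ∎

**Corollary.** *Conditions (M2), (M3)(i) and (M3)(ii) can be deleted from the definition of a polarity morphism.*

*Proof.* The construction of $g$ in Lemma 3 did not use them, and the restrictions of $g$ satisfy them. ∎

**Remarks.** Two side statements of [E] conflict with the above. Neither affects Theorems A and B.

1. Lemma 1 does not use (C4), (C7) or (C8), so by Lemma 2 these follow from the other axioms for a Galois polarity. This agrees with [E, Proposition 4.13]. The apparent counterexample [E, Example 5.4] fails (C1), since its two elements of $P$ below $x$ are not related to $y_2$.
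2. Contrary to [E, Proposition 7.2(3)], $X\cap Y$ can be larger than $P$: take $P=\mathbb Q$ and $X=Y=L=[-\infty,\infty]$. Our proof makes no assumption about this intersection.

## Appendix. The preorder hierarchy

Nothing above depends on this appendix. An extension polarity is *$n$-coherent* if it satisfies the first $2n+2$ of the conditions (C1)–(C8). Write $A={\le_X}$, $B={\le_Y}$ and $J=\{(p_Y,p_X):p\in P\}$, and compose relations from left to right. Egrot's other two relations are

$${\preceq_0}=A\cup B\cup R,\qquad {\preceq_m}={\preceq_0}\cup RJA\cup BJR\cup BJRJA.$$

**Theorem C** ([E, Theorems 3.4, 3.11, 3.14, 3.19]). *An extension polarity has an $n$-preorder if and only if it is $n$-coherent. In that case its $n$-preorders are closed under non-empty intersections, and the least one is $\preceq_0,\preceq_m,\preceq_m,\preceq_g$ for $n=0,1,2,3$, respectively.*

*Proof.* A 2-preorder satisfies (O3) if and only if it contains $Z$. Indeed, the lower bounds of $S$ in $X$ already lie below $\bigwedge_X S$, and the first clause of $Z$ requires the same of its lower bounds in $Y$. The second clause is dual.

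Put $W=\varnothing,J,J,Z$ for $n=0,1,2,3$, respectively, and note that $J\subseteq Z$. Every $n$-preorder contains $\rho=A\cup B\cup R\cup W$. Closure under intersections is now immediate from the definitions. The coherence conditions follow from (O0)–(O$n$) and transitivity. For example, the hypotheses of (C7) give $y_1\,Z\,x\,R\,y_2$.

Conversely, assume $n$-coherence. Then $ARB=R$. If $n=3$, we also have $RZ\subseteq A$. To see this, let $x_1\,R\,y\,Z\,x_2$.

- If the witness for $yZx_2$ is $S$, then (C2) and (C5) give $x_1\le_X p$ for all $p\in S$. So $x_1\le_X\bigwedge_X S\le_X x_2$.
- If the witness is $T$, then (C2) and (C8) give $x_1\le_X x_2$.

Dually $ZR\subseteq B$. Thus $RWR\subseteq R$ for every $n$, this being (C4) when $n=1,2$.

It follows that every $\rho$-path from $X$ to $Y$ can be replaced by a single $R$-step. The transitive closure of $\rho$ therefore has these blocks:

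| | to $X$ | to $Y$ |
|---|---|---|
| from $X$ | $A\cup RWA$ | $R$ |
| from $Y$ | $BWA\cup BWRWA$ | $B\cup BWR$ |

This is a 0-preorder contained in every $n$-preorder. For $n=0$ it is $\preceq_0$.

For $n=1,2$, condition (C3) gives (O1) and $J\subseteq JRJ$, so it is the 1-preorder $\preceq_m$. For $n=2$, conditions (C5) and (C6) say that $RJA\subseteq A$ and $BJR\subseteq B$, which gives (O2).

For $n=3$, the relations $BZA=Z$, $RZ\subseteq A$ and $ZR\subseteq B$ reduce it to $\preceq_g$. This is a 2-preorder containing $Z$, hence a 3-preorder. ∎
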